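# Tight space bounds for large frequency moments in random-order and insertion-only streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Woodruff and Zhou states that, for $p>2$, the moment $F_p$ of a random-order stream can be $(1\pm\varepsilon)$-approximated in $\tilde O(n^{1-2/p}\varepsilon^{-4/p})$ bits. We show that this is false for $p>4$ and small $\varepsilon$, where two further regimes appear. We prove a corrected upper bound, and we remove all logarithmic factors from it in most of the parameter range. For $p\ge8$ we prove a matching lower bound for every $\varepsilon$. For arbitrary order and every $p>2$, the same method gives one-pass space $O(n^{1-2/p}\varepsilon^{-2})$ bits, which is optimal up to a constant factor.

## 1. Introduction

A stream of $m\le n^{O(1)}$ items from $[n]$ defines frequencies $f_x$ and moments $F_p=\sum_x f_x^p$. The length $m$ is not known in advance. An algorithm must estimate $F_p$ within $\varepsilon F_p$ with probability at least $2/3$. In the random-order model the frequencies are worst case and the order is uniformly random.

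Space is measured in bits, including stored random seeds. Running time is unrestricted. Throughout, $p>2$ is fixed, $n$ is large, and $n^{-1/2}\le\varepsilon\le1/10$. Constants $c,C$ may depend on $p$ and on the exponent bounding $m$. Put

$$R_1=n^{1-2/p}\varepsilon^{-4/p},\qquad R_2=n^{1-3/p}\varepsilon^{-2},\qquad R_3=n\,(n\varepsilon^2)^{-1/(p-2)}.$$

### Previous bounds

* **Random order.** Woodruff and Zhou [17, Theorem 1.1] state the upper bound $\tilde O(R_1)$. The needle theorem of Braverman, Garg, Li, Wang, Woodruff and Zhang [3], improving Lovett and Zhang [12], gives $\Omega(n^{1-2/p}\varepsilon^{-2/p})$. The bound $\Omega(\varepsilon^{-2})$ is in [7].
* **Arbitrary order, one pass.** Ganguly [10] uses $O(n^{1-2/p}\varepsilon^{-2}\log n+R_1\log^2n)$ bits. Braverman, Katzman, Seidell and Vorsanger [5] use $O(n^{1-2/p})$ bits for constant $\varepsilon$ and $p>3$. The lower bound is $\Omega(n^{1-2/p}\varepsilon^{-2})$ for $\varepsilon=\Omega(n^{-1/p})$ [17, Theorem 1.3].
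* **Arbitrary order, two passes.** The upper bound is $O(R_1\log n\log\log n)$ [17]. The lower bound is $R_1/\operatorname{polylog}n$ [16].

### Results

Let $R=\max\{R_1,\min(R_2,R_3)\}$. For $p\le4$ we have $R=R_1$. For $p\ge4$,

$$R=\begin{cases}R_1,& \varepsilon\ge n^{-1/(2p-4)},\\ R_2,& n^{-1/p}\le\varepsilon\le n^{-1/(2p-4)},\\ R_3,& \varepsilon\le n^{-1/p}.\end{cases}$$

**Theorem 1 (random order, one pass).**

(a) $R\operatorname{polylog}n$ bits suffice. Moreover, $O(R)$ bits suffice if $\varepsilon\ge n^{-1/p}\log^Cn$, and also if $p<4$ and $\varepsilon\ge n^{-1/2}\log^Cn$.

(b) $\Omega(R)$ bits are necessary if $p\ge4$ and $\varepsilon\le n^{-1/(2p-4)}$.

(c) $\Omega(R_1)$ bits are necessary if $p>4$ and $\varepsilon\ge n^{-\kappa}$, for any fixed $\kappa<(p-4)/(6p-8)$.

For $p\ge8$ we have $1/(2p-4)<(p-4)/(6p-8)$, so (b) and (c) give $\Omega(R)$ for every $\varepsilon$.

Part (b) contradicts [17, Theorem 1.1] for every $p>4$. At $\varepsilon=n^{-1/p}$ that theorem claims $\tilde O(n^{1-2/p+4/p^2})$ bits, whereas $\Omega(n^{1-1/p})$ are needed. Its proof asks a sampling routine for $(1\pm\varepsilon)$-accurate frequencies of items that may occur far fewer than $\varepsilon^{-2}$ times.

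**Theorem 2 (arbitrary order).** For every $p>2$:

(a) If $\varepsilon\ge n^{-1/p}\log^Cn$, one pass and $O(n^{1-2/p}\varepsilon^{-2})$ bits suffice. This is optimal.

(b) If $\varepsilon\ge n^{-1/2}\log^Cn$, two passes and $O(R_1)$ bits suffice.

Two things remain open: the lower bound $\Omega(R_1)$ for $p<8$ outside the stated ranges, and the logarithmic factors for the smallest $\varepsilon$.

**Ideas from earlier work.** Section 2 combines the hash classes and short signatures of [5] with CountSketch [8] and multistage filtering [9]. Section 3 uses subsampling [11] in the recursive form of [6]; see [15] for a related telescoping estimator. The lower bounds use Hellinger distance as in [2], the chain-rule accounting of memory from [3, 4], and the pinning argument of [13].

## 2. Capturing frequent items

Set
$$q=\min\{3,(p+2)/2\},\qquad \gamma=(q-2)/4\le1/4,\qquad \ell_0=(\log n)^{5/\gamma},\qquad \ell=\ell_0\log n.$$

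A *tracker* maintains a nondecreasing number between $F_q$ and $2F_q$ of the input read so far. By [11] and median amplification, there is a tracker using $n^{1-2/q}\operatorname{polylog}n$ bits that is correct at all times with probability $1-n^{-C}$. The same holds for $F_2$ [1].

We run polylogarithmically many trackers at a time, each started with fresh coins. Their total space is $o(n^{1-2/p})$. We omit this term and all additive polylogarithmic terms from the space bounds. We analyze the process in which any erroneous tracker value is corrected; it agrees with the actual process with probability $1-o(1)$.

**Lemma 3.** Let $h\ge\ell_0$ be a power of two, let $D\le n^{O(1)}$, and put $S=D/h^2$. There is a one-pass algorithm that uses $O(S)$ bits and reports $O(1+Sh^{-\gamma})$ items, with the following guarantee. If $F_q\le D$, any fixed item with at least $C_0h$ occurrences is reported by its $C_0h$-th occurrence with probability at least $1/4$.

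*Proof.* We may assume $D\ge h^q$, since otherwise the guarantee is vacuous. Thus $S\ge h^{4\gamma}$. Put
$$J=\log_2h,\qquad w_j=\lceil S2^{-\gamma j}\rceil,\qquad r_j=\lceil2^{(1-\gamma)j}\rceil,$$
and let $j_0$ be a large constant. The components below use independent randomness.

**Windows.** For each $0\le j\le J$, run an $F_q$ tracker. Whenever its value reaches $2^{j+1}D/h$, cut the stream and restart this tracker. Each completed interval has $F_q\ge2^jD/h$. Since $F_q$ is superadditive, tracker $j$ makes at most $h/2^j$ cuts.

All the cuts together define at most $2h$ *base windows*. (The algorithm halts if there are more.) The *$j$-windows* are delimited by the cuts of trackers $j,\dots,J$ and by every $2^j$-th base cut. These partitions are nested. There are at most $5h/2^j$ $j$-windows. Each $j$-window $W$ consists of at most $2^j$ base windows and satisfies
$$F_q(W)\le16\cdot2^jD/h.\tag{1}$$

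**Labels.** Choose pairs $(a_y,b_y)$ over a binary field of polynomial size, uniform and 3-wise independent over $y\in[n]$. For base window $u$, read $a_y+b_yu$ as a binary fraction $g(y,u)\in[0,1)$.

Call $y$ *$j$-active* in $u$ if $g(y,u)<2^j/h$. Call it *$j$-eligible* if it has been $j$-active in some base window so far in the current $j$-window. An item becomes $j$-eligible in a given $j$-window with probability at most $4^j/h$.

**Gates.** Every occurrence of a $j_0$-active item *fires gate $j_0$*.

For $j_0<j\le J$, gate $j$ is reset at each base window and receives the occurrences of $j$-active items. It is a CountSketch with $\lceil3/\gamma\rceil$ independent rows of width $w_j$, with counters stored modulo $2^{j+2}$. It closes for the rest of the base window once an $F_2$ tracker on its input exceeds $S2^{(2-2\gamma)j}$. A received occurrence fires the gate if the gate is still open and every row's estimate for that item is within $2^j/4$ of $2^j$, modulo $2^{j+2}$.

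While the gate is open, a row's error has second moment at most $2^{(2-\gamma)j}$. Hence
$$\Pr[\,|\text{row error}|\ge2^j/4\,]\le16\cdot2^{-\gamma j}.\tag{2}$$

**Tables.** For $j_0\le j\le J$, table $T_j$ is emptied at each $j$-window. It holds at most $C_1w_j$ signatures, each with a counter that saturates at $r_j$. For $j<J$, signatures are pairwise independent hash values in a range of size between $2^{7j}S$ and $2^{7j+1}S$. For $j=J$, the signature is the item itself.

On an occurrence of $y$, do the following for $j=j_0,\dots,J$ in order.

1. If the occurrence fires gate $j$ or has just passed $T_{j-1}$, *offer* $y$ to $T_j$. That is, insert its signature with counter $0$, if it is absent and there is room.
2. If $y$ is $j$-eligible and its signature is in $T_j$, increment that counter. The occurrence *passes* $T_j$ if the counter is now $r_j$.

Items inserted into $T_J$ are reported. Every item offered to $T_j$ is $j$-eligible.

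Storing sorted signatures by their gaps, $T_j$ takes $O(jw_j)$ bits for $j<J$. Each gate $j$ also takes $O(jw_j)$ bits, and $T_J$ takes $O(w_J\log n)$ bits. The total is $O(S)$, and at most $5C_1w_J$ items are reported.

**Load on the tables.** Let $x$ be the target item. Condition on the windows and on $(a_x,b_x)$. Let $y\ne x$, and let $W$ be a $j$-window in which $y$ has $f_y(W)$ occurrences.

Consider a gate $i>j_0$. By (2), each of the first $2^{i-1}$ occurrences of $y$ in a base window fires it with probability at most
$$(2^i/h)\cdot C2^{-3i}=C4^{-i}/h.$$
For a base window where $y$ has more than $2^{i-1}$ occurrences, we use that $y$ is $i$-active there with probability $2^i/h$. So $y$ fires gate $i$ during $W$ with probability at most $Cf_y(W)/h$. This bound also holds for $i=j_0$.

Say that $y$ *collides* in an $i$-window if it and another item occurring there both become $i$-eligible and have the same signature. By (1), this has probability at most
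$$\frac{4^i}{h}\cdot\frac{1+16\cdot8^iS}{2^{7i}S}\le\frac{17\cdot4^{-i}}h.$$
Without a collision, $y$ can pass $T_i$ only if it was itself offered to $T_i$ and occurs at least $r_i$ times in that window.

Therefore $y$ is offered to $T_j$ during $W$ with probability at most $Cjf_y(W)/h$. If $j>j_0$ and $f_y(W)<r_{j-1}$, an offer requires a false firing of gate $j$ or a collision at level $j-1$. In that case the probability is at most $C4^{-j}f_y(W)/h$. The expected number of items other than $x$ offered during $W$ is thus at most
$$C\bigl(4^{-j}+j\,r_{j-1}^{1-q}\bigr)F_q(W)/h\le CjS2^{-2\gamma j},$$
because $(1-\gamma)(q-1)\ge1+2\gamma$.

Fix a base window. For large $C_1$, Markov's inequality and a sum over $j$ show that, with probability at least $3/4$, other items fill no table $T_j$ during the $j$-window containing that base window.

**Progress of $x$.** Truncate the stream at the $C_0h$-th occurrence of $x$. Put $\rho_j=r_{j_0}+\dots+r_j$. Call an occurrence of $x$ *good* if, for all $j_0\le j<J$, at least $\rho_j$ more occurrences follow it in its $j$-window. At most $\sum_j5h2^{-j}\rho_j=O(h)$ occurrences are not good. So at least $2h$ are good when $C_0$ is large.

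In base window $u$, the good occurrences form an initial segment of the occurrences of $x$. Let its length be $c_u$. If $c_u\ge1$, let $j(u)$ be the largest $j\in[j_0,J]$ with $2^j\le c_u$, or $j_0$ if there is none. The events "$x$ is $j(u)$-active in $u$" are pairwise independent, and their probabilities sum to at least $1$. By the second moment method, one of them holds with probability at least $1/2$. Condition on $(a_x,b_x)$, fix such a $u$, and write $j=j(u)$.

If $j=j_0$, the first occurrence of $x$ in $u$ fires the gate. Otherwise consider its $2^j$-th occurrence there. It has contributed $4^j$ to the gate's $F_2$, which is at most a quarter of the closing threshold because $S\ge h^{4\gamma}$. Other items contribute at most $16\cdot2^jS$ in expectation. For large $j_0$, Markov's inequality and (2) show that this good occurrence fires the gate with probability at least $3/4$.

Suppose it does, and that other items fill none of the relevant tables. By induction on $i=j,\dots,J-1$, item $x$ passes $T_i$ within $\rho_i$ further occurrences, and these lie in the same $i$-window. Hence $x$ is reported. The overall probability is at least $\frac12\cdot\frac12$. ∎

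An item is *captured* when it is first reported. We then store its name and count its later occurrences exactly. Let $d_x\le f_x$ be the number of uncounted occurrences of $x$.

**Lemma 4.** Let $k\ge\ell$ and $N\le n^{O(1)}$. There is an algorithm that uses $O(N/k^2)$ bits and captures $O(N/(k^2\log^4n))+\operatorname{polylog}n$ items, with the following guarantee. Suppose the stream has at most $N$ distinct items, and the prefix ending at the $y$-th occurrence of $x$ has $F_q\le Q$. Then
$$\Pr[d_x\ge y]\le C\left(\frac{\phi(Q)}y\right)^p,\qquad \phi(Q)=\ell+k\min\{(Q/N)^{1/2},(Q/N)^{1/q}\}.$$

*Proof.* Let epoch $e$ be the interval during which a global $F_q$ tracker lies in $[2^{e-1},2^e)$. Condition on the epochs, and put
$$t_e=\ell_0+k\min\{(2^e/N)^{1/2},(2^e/N)^{1/q}\}.$$
During epoch $e$, for each $b=0,\dots,O(\log n)$, run $C(b+1)$ independent copies of Lemma 3, as follows.

* If $2^e\le N$, use $D=2^e$, and let $h$ be $2^bt_e$ rounded up to a power of two.
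* If $2^e>N$, each copy keeps each update independently with probability $\rho=(N/2^e)^{1/q}$. The sampled stream has expected $F_q$ at most $C(N+\rho^q2^e)=O(N)$. Use $D=C'N$ for a large $C'$, and let $h$ be $2^bk$ rounded up to a power of two.

Each copy takes $O(4^{-b}N/k^2)$ bits. Summing over $b$ gives the space bound. Summing the reports over $b$ and the $O(\log n)$ epochs, with $h^\gamma\ge\log^5n$, bounds the number of captures.

Each copy reports $x$ within $C2^bt_e$ of its occurrences in the epoch with probability at least $1/8$. In the second case this uses Markov's inequality for the sampled $F_q$ and a Chernoff bound for the sampled occurrences of $x$.

Thus the number of uncounted occurrences in epoch $e$ exceeds $C2^bt_e$ with probability at most $2^{-2p(b+1)}$. Its $L^p$ norm is therefore $O(t_e)$. Only epochs with $2^e\le4Q$ meet the given prefix, and their $t_e$ sum to $O(\phi(Q))$. Apply Minkowski's and Markov's inequalities. ∎

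## 3. The algorithms

### 3.1 Common structure

Choose a parameter $k$ with $\log^Cn\le k\le n^{1/p}$, for a large constant $C$. Put
$$S=n/k^2,\qquad L=\lfloor S/\log^4n\rfloor,\qquad \lambda=(F_p/n)^{1/p},\qquad \bar n=\min(n,m).$$
Streams with $m\le100L$ are stored in full, so assume $m>100L$.

Let $\xi_1,\xi_2,\ldots:[n]\to\{\pm1\}$ be independent hash functions, each uniform and pairwise independent. Put
$$U_0=[n],\qquad U_{i+1}=\{x\in U_i:\xi_{i+1}(x)=1\},\qquad \omega_i=1000(i+1)^2.$$

*Level $i$* runs Lemma 4 on the items of $U_i$, with parameters $N_i=\omega_i2^{-i}n$ and $k_i=2^{-i/q}k$. It also captures its first $L$ distinct items on arrival and counts them in full. Let $d_{i,x}$ be the number of occurrences of $x$ that level $i$ leaves uncounted.

Let $I$ be least with $\omega_I2^{-I}\bar n\le L$. Then $2^I\le Ck^2(\bar n/n)\log^6n$, and so
$$2^{-I/q}k(\bar n/n)^{1/p}\ge ck^{1-2/q}/\log^3n\ge\ell.\tag{3}$$
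We run all levels that would be needed for $\bar n=n$, and use levels $0,\dots,I$ at the end. By (3) with $\bar n=n$, every level has $k_i\ge\ell$.

The space is $O(\sum_iN_i/k_i^2)=O(S)$. This remains true if every captured item has a record of $O(\log^2n)$ bits.

Call level $i$ *regular* if its $F_q$ and its number of distinct items are each at most $\omega_i2^{-i}$ times those of the whole stream. By Markov's inequality, all levels are regular with probability at least $0.99$. If level $I$ is regular, it counts all its items in full.

Let $t$ be any number satisfying
$$k\max\{(F_q/n)^{1/q},(\bar n/n)^{1/p}\}\le t\le2k\lambda.$$
A separate tracker supplies such a $t$ at the end of the stream, because $(F_q/n)^{1/q}\le\lambda$ and $\bar n\le F_p$. Put $t_i=2^{-i/q}t$. By Lemma 4 and (3), for regular $U_i\ni x$,
$$\Pr[d_{i,x}\ge y\mid U_i]\le C(t_i/y)^p.\tag{4}$$

Each algorithm will specify a set $G_i$ of items *settled* at level $i$, where $G_I$ contains every item that level $I$ counted in full. Let $i(x)$ be the first level that settles $x$. Let $A_i$ be the set of occurring items of $U_i$ that are not settled at levels $0,\dots,i$.

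If level $I$ is regular, then for any values $v_x$ on the occurring items,
$$\sum_{x\text{ settled}}2^{i(x)}v_x-\sum_xv_x=\sum_{i<I}2^i\sum_{x\in A_i}\xi_{i+1}(x)v_x.\tag{5}$$
Indeed, an item's weight starts at $1$ and either doubles or vanishes at each level until the item is settled.

**Lemma 5.** Suppose $G_i$ and the coefficients $c_{i,x}$ do not depend on the randomness of levels above $i$. Suppose also that
$$\mathbb E[c_{i,x}^2\mathbf 1_{x\notin G_i}\mid U_i]\le\Gamma f_x^pt_i^p\quad\text{for regular }U_i\ni x.$$
Then the sum of $2^i\sum_{x\in A_i}\xi_{i+1}(x)c_{i,x}$ over the regular levels $i<I$ has second moment at most $C\Gamma F_p^2k^p/n$.

*Proof.* All cross terms vanish, and $\Pr[x\in U_i]=2^{-i}$. So the second moment is at most $\Gamma F_p\sum_i2^it_i^p\le C\Gamma F_pt^p$, since $p>q$. Finally, $t^p\le Ck^pF_p/n$. ∎

### 3.2 Proof of Theorem 2

**Two passes.** Let $G_i$ be the set of items captured at level $i$. The second pass counts these items exactly. Output $\sum_{x\text{ settled}}2^{i(x)}f_x^p$.

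By (4), Lemma 5 applies to $c_{i,x}=f_x^p$ with $\Gamma=O(1)$. Take $k^p=c\varepsilon^2n$. Then (5) and Chebyshev's inequality prove part (b).

**One pass.** Put $\eta=c\varepsilon$ and $k=\eta n^{1/p}$. Let $u_{i,x}=(f_x-d_{i,x})^p$. This is known for captured items and is zero for all others. For $i<I$, settle $x$ at level $i$ if $f_x-d_{i,x}\ge t_i/\eta$. Output
$$Y=\sum_{x\text{ settled}}2^{i(x)}u_{i(x),x}-\sum_{i<I}2^i\sum_{x\in A_i}\xi_{i+1}(x)u_{i,x}.$$

Put $c_{i,x}=f_x^p-u_{i,x}\le pf_x^{p-1}d_{i,x}$. When all levels are regular, (5) gives
$$Y-F_p=\sum_{i<I}2^i\sum_{x\in A_i}\xi_{i+1}(x)c_{i,x}-\sum_{x\text{ settled}}2^{i(x)}c_{i(x),x}.$$

The second sum is nonnegative, and level $I$ contributes nothing to it. By (4), its expectation on the regular event is at most
$$\sum_x\ \sum_{i:\,t_i\le\eta f_x}Cf_x^{p-1}t_i\le C\eta F_p.$$

For the first sum there are two cases.

* If $f_x\le2t_i/\eta$, then $\mathbb E[c_{i,x}^2\mid U_i]\le Cf_x^{2p-2}t_i^2\le C\eta^{2-p}f_x^pt_i^p$.
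* Otherwise $x\notin G_i$ forces $d_{i,x}\ge f_x/2$. By (4), $\mathbb E[c_{i,x}^2\mathbf 1_{x\notin G_i}\mid U_i]\le Cf_x^pt_i^p$.

Lemma 5 with $\Gamma=C\eta^{2-p}$ bounds the second moment by $C\eta^2F_p^2$. Markov's and Chebyshev's inequalities prove part (a). ∎

### 3.3 Proof of Theorem 1(a)

In random order we correct for the uncounted occurrences with an exactly unbiased estimator.

**Lemma 6.** There are functions $g_\tau(c)$, defined for $0\le\tau\le1/4$ and integers $c\ge0$ and smooth in $\tau$, such that
$$g_0(c)=c^p,\qquad |g_\tau(c)|\le Cc^p,\qquad |g_\tau(c)-g_\tau(c-1)|\le Cc^{p-1}\quad(c\ge1).$$
If $c(\tau)$ is the number of points exceeding $\tau$ among $f$ independent uniform points of $[0,1]$, then $g_\tau(c(\tau))$ is a martingale.

*Proof.* Put $b=\lfloor p\rfloor+1$, $\theta=b-p$, and $z_\tau=(e^{-u}-\tau)/(1-\tau)$. Define
$$g_\tau(c)=\frac1{\Gamma(\theta)}\int_0^\infty u^{\theta-1}(-\partial_u)^bz_\tau^c\,du.$$
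Then $g_0(c)=c^{b-\theta}=c^p$.

Given $c(\tau)=c$, the variable $c(\tau')$ is $\mathrm{Bin}(c,\beta)$ with $\beta=(1-\tau')/(1-\tau)$. Since $1-\beta+\beta z_{\tau'}=z_\tau$, the process $z_\tau^{c(\tau)}$ is a martingale for every $u$. By linearity, so is $g_\tau(c(\tau))$.

For a polynomial $P$, the function $(-\partial_u)^bP(z_\tau)$ is a fixed linear combination of the terms $(e^{-u}/(1-\tau))^jP^{(j)}(z_\tau)$ with $1\le j\le b$. Also $|z_\tau|\le\max(e^{-u},1/3)$ and $|z_\tau-1|\le2u$.

Let $c\ge2b+2$. For $u\le1$, this function is $O(c^be^{-cu/2})$ when $P=z^c$, and it is $O((c^bu+c^{b-1})e^{-cu/2})$ when $P=z^{c-1}(z-1)$. For $u\ge1$, both are $O(c^be^{-c/2}e^{-u})$. For $c<2b+2$, both are $O(e^{-u})$. Integration gives the stated bounds. ∎

**The estimator.** Assume from now on that $k^p\le c\varepsilon^2n$.

Give the updates artificial arrival times with independent $\mathrm{Exp}(1)$ gaps. After the last update, one more gap gives a final time $T$. Condition on $T$ and divide all times by it. Because the order is random, the occurrences now have independent uniform times in $[0,1]$. Let $c_x(\tau)$ count the occurrences of $x$ after time $\tau$.

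Let $\tau^*\in(1/8,1/4]$ be such that $\tau^*T$ is a power of two. Each record stores the capture time and the item's counts between consecutive powers of two of unscaled time. A precision of $O(\log n)$ bits suffices for the times and for evaluating $g$.

Let $\tau_0$ be the time of update $L$. Since $m>100L$, we have $\tau_0<1/8$ with probability $1-o(1)$, and we count the other case as failure. Call an item *early* if it occurs among the first $L$ updates.

For early $x$, put $v_x=f_x^p$. For other $x$, let $\tau_x$ be the minimum of $\tau^*$ and the time at which level $0$ captures $x$, and put
$$v_x=g_{(\tau_x-\tau_0)/(1-\tau_0)}\bigl(c_x(\tau_x)\bigr).$$
Let $V=\sum_xv_x$.

Let $G_i$ consist of the items that level $i$ captures by time $\tau^*$ or counts in full. For $x\in G_i$, the records at levels $0$ and $i$ determine $v_x$. Output $\sum_{x\text{ settled}}2^{i(x)}v_x$.

**The output is close to $V$.** The algorithm does not use $t$, so take $t=2k\lambda$ in the analysis. For regular $U_i\ni x$,
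$$\Pr[x\notin G_i\mid U_i]\le\Pr[\mathrm{Bin}(f_x,1/8)<f_x/16]+\Pr[d_{i,x}\ge f_x/16\mid U_i]\le C(t_i/f_x)^p,$$
by (4) and $t_i\ge1$. Also $|v_x|\le Cf_x^p$. By (5) and Lemma 5, the output is within $\varepsilon F_p/2$ of $V$ with probability at least $0.9$.

**$V$ is close to $F_p$.** Condition on the first $L$ updates, their times, and the coins of level $0$. The remaining times are independent and uniform in $(\tau_0,1]$, and each $\tau_x$ is a stopping time.

By Lemma 6, $V$ is the final value of a bounded martingale of finite variation that starts at $F_p$. Its variance is the expected sum of its squared jumps. Distinct items almost surely never jump together, so
$$\mathbb E(V-F_p)^2\le C\sum_xf_x^{2p-2}\,\mathbb E\bigl[(1+d_{0,x})\mathbf 1_{x\text{ not early}}\bigr].\tag{6}$$

Put $B=m/S$ and $f^*=2B\log^6n$. With probability $1-n^{-\omega(1)}$, the following hold.

1. Every item with $f_x>f^*$ is early.
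2. For every $x$ and $\ell\le y\le f_x$, the $y$-th occurrence of $x$ arrives by time $\tau=\min(1,2y/f_x)$.
3. For each such $\tau$, the prefix up to time $\tau$ has $q$-th moment at most $C(\tau m+\tau^qF_q)$.

The first two statements are standard tail bounds. For the third, the prefix counts are independent binomials. Those with mean at least $\log^2n$ are at most twice their mean, and the others are at most $\log^3n$, except with probability $n^{-\omega(1)}$. Truncate the latter counts at $\log^3n$. Their $q$-th powers are then at most $\log^9n$ and have total mean $O(\tau m+\tau^qF_q)$. A Chernoff bound applies because $\tau m\ge\ell\ge\log^{21}n$.

On this event, Lemma 4 gives, for $y\ge\ell$,
$$\Pr[d_{0,x}\ge y]\le C\left(\frac\ell y+\sqrt{\frac{B}{f_xy}}+\frac{k\lambda}{f_x}\right)^p.$$
Summing over $y\le f_x$, with each term capped at $1$, gives
$$\mathbb E\,d_{0,x}\le C\bigl(\ell+B/f_x+f_x(k\lambda/f_x)^p\bigr).$$
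Hence (6) is at most $CF_p^2k^p/n+CF_pW+n^{-\omega(1)}$, where
$$W=\max\{\ell f^{p-2}+Bf^{p-3}:\ 1\le f\le\min(f^*,F_p^{1/p})\},$$
and $W=0$ if this range is empty.

It remains to choose $k$ so that $W\le c\varepsilon^2F_p$. We use Hölder's inequality in the form
$$m^a\le n^{a-1}F_a\le n^{a-1}F_p\qquad(1\le a\le p).\tag{7}$$

*First bound on $W$.* With $a=\max(1,p-2)$, we have
$$W\le B^a\operatorname{polylog}n\le k^{2a}(F_p/n)\operatorname{polylog}n.$$

* If $p<4$, then $2a<p$. The choice $k^p=c\varepsilon^2n$ works and gives $S=O(R_1)$.
* If $p\ge4$, the choice $k^{2a}=\varepsilon^2n/\operatorname{polylog}n$ works and gives $S=R_3\operatorname{polylog}n$. This is $R\operatorname{polylog}n$ when $\varepsilon\le n^{-1/p}\log^Cn$.

If either choice gives $k<\log^Cn$, then $R\ge n/\operatorname{polylog}n$, and we store all frequencies instead.

*Second bound on $W$, for $p\ge4$.* By (7) with $a=p/3$,
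$$Bf^{p-3}\le (m/S)F_p^{1-3/p}\le n^{1-3/p}F_p/S.$$
Put $\vartheta=2/(p-1)$, so that $(p-2-\vartheta)/p=1-\vartheta$. Using $m\le F_p$,
$$\ell f^{p-2}\le\ell(f^*)^\vartheta F_p^{1-\vartheta}\le F_pS^{-\vartheta}\operatorname{polylog}n.$$
So it suffices that $S\ge CR_2$ and $S\ge\varepsilon^{1-p}\operatorname{polylog}n$. Since $R_2=\varepsilon^{1-p}(\varepsilon n^{1/p})^{p-3}$, the choice $S=C\max(R_1,R_2)=O(R)$ works when $\varepsilon\ge n^{-1/p}\log^Cn$. ∎

## 4. Lower bounds for small $\varepsilon$

We now prove Theorem 1(b). In each hard distribution for Theorem 1, the order is uniform given the frequencies. By averaging, we may take the algorithm to be deterministic. It has $s$ bits of memory, its transitions may depend on the position, and $M_t$ is its state after $t$ symbols.

Write $\mathsf h^2(P,Q)=1-\sum\sqrt{PQ}$ for squared Hellinger distance. It is at most the Kullback–Leibler divergence.

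### 4.1 The range $n^{-1/p}\le\varepsilon\le n^{-1/(2p-4)}$

We need a version of the one-pass needle bound [3] in which the needle and its positions are revealed at the end.

**Lemma 7.** Let $\alpha$ be uniform in $[n]$. Let $\mathcal J$ contain each of $m_0$ positions independently with probability $\pi$, where $d=\pi m_0\ge1$. Under $P$, the positions in $\mathcal J$ carry $\alpha$ and the others carry independent uniform symbols. Under $Q$, all symbols $X_u$ are independent and uniform.

Then the total variation distance between the two laws of $(\alpha,\mathcal J,M_{m_0})$ tends to $0$, uniformly, as $\Delta=sd^2/m_0\to0$.

*Proof.* Write $\mathcal J=\{u_1<\dots<u_r\}$ and $u_{r+1}=m_0+1$. Reveal all the states $M_{u_j-1}$. The likelihood ratio is $\prod_jZ_j^2$, where
$$Z_j^2=\frac{Q(M_{u_{j+1}-1}\mid M_{u_j-1},X_{u_j}=\alpha)}{Q(M_{u_{j+1}-1}\mid M_{u_j-1})}.$$
Let $\mathsf h_j^2$ be the squared Hellinger distance between these two conditional laws. Under $Q$, given $\alpha$, $\mathcal J$ and the earlier states,
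$$\mathbb E(1-Z_j)=\mathsf h_j^2,\qquad \mathbb E(1-Z_j)^2=2\mathsf h_j^2.$$

For each $v$, the chain rule gives $\sum_{u\le v}I(X_u;M_v\mid X_{<u})\le s$. A pair $(u,v)$ equals some $(u_j,u_{j+1}-1)$ with probability at most $\pi^2$ if $v<m_0$, and at most $\pi$ if $v=m_0$. Hence
$$\mathbb E\sum_j\mathsf h_j^2\le(\pi^2m_0+\pi)s\le2\Delta.$$
It follows that $\mathbb E\sum_j(Z_j-1)^2\le4\Delta$. By orthogonality of martingale differences, $\mathbb E|\sum_j(Z_j-1)|\le2\Delta+2\sqrt\Delta$. So $\prod_jZ_j\to1$ in $Q$-probability, and the distance $\mathbb E_Q(1-\prod_jZ_j^2)_+$ tends to $0$. ∎

Put $f=n^{1/p}$ and $\pi=f/n$. Generate $n$ symbols as under $P$, and let $N$ be the number of planted copies of $\alpha$.

The $p$-th moment of $n$ uniform symbols has mean $\mu=\Theta(n)$. Its variance is $O(n)$, by negative association of multinomial counts. Planting changes the contribution of the other items by $O(f)$ in expectation, and $\alpha$ has $O(1)$ unplanted occurrences in expectation. So with probability at least $0.99$,
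$$f/2\le N\le2f\qquad\text{and}\qquad |F_p-\mu-N^p|\le Cf^{p-1}.$$
Since $\varepsilon f\ge1$, the output determines $N$ within $C_2\varepsilon f$ with probability at least $0.65$.

Take $m_0=\lceil(C_3\varepsilon f)^2/\pi\rceil$, which is at most $n$ in this range. Given $(\alpha,M_{m_0})$, one can generate the rest of the stream and finish the run. Subtracting the copies planted in the suffix then estimates $|\mathcal J|$ within $C_2\varepsilon f$, with probability at least $0.65$.

Under $Q$, the binomial variable $|\mathcal J|$ is independent of $(\alpha,M_{m_0})$. The same procedure then succeeds with probability $O(C_2\varepsilon f/\sqrt d)\le0.1$, for large $C_3$. By Lemma 7,
$$s=\Omega(m_0/d^2)=\Omega\bigl(n/(\varepsilon^2f^3)\bigr)=\Omega(R_2).$$

### 4.2 The range $\varepsilon\le n^{-1/p}$

Let $c_0$ be a small constant, and define
$$f=(\varepsilon^2n/c_0^2)^{1/(p-2)},\qquad K=n/f^p.$$
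Then $f$ is at least a large constant. If $K<c_0^{-2}$, then $\varepsilon=\Theta(n^{-1/p})$, and Section 4.1 at accuracy $n^{-1/p}$ gives the bound. So assume $K\ge c_0^{-2}$.

Each item is independently a needle with probability $f^{-p}$. On $[0,1]$, needles arrive as Poisson processes of rate $f$, and other items arrive at rate $1$. Then $\mathbb EF_p=O(n)$, so the output has error at most $C\varepsilon n$ with probability at least $0.65$.

Let $M$ be the state and position at time $1/f$. We merge all prefixes longer than $3n$, which are exponentially unlikely, into one failure value. Let $c_y$ count the occurrences of $y$ after time $1/f$.

An item's prefix count is $\mathrm{Poi}(1)$ or $\mathrm{Poi}(1/f)$. Write each of these laws as a mixture of a fair bit and a remainder. The fair bit has weight $2/e$ for needles and $2e^{-1/f}/f$ for other items. Let $Z$ be the set of items that use the fair bit. With high probability $|Z|=\Theta(n/f)$.

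Condition on $Z$ and on all counts outside $Z$. The vector $X$ of prefix counts on $Z$ is uniform in $\{0,1\}^Z$. The counts $(c_y)_{y\in Z}$ are i.i.d. and independent of $(X,M)$. Each is $\mathrm{Poi}(f-1)$ with probability $\beta=\Theta(f^{1-p})$, and $\mathrm{Poi}(1-1/f)$ otherwise.

Draw $X'$ independently from the law of $X$ given $M$. Given $M$ and the suffix, $X$ and $X'$ are i.i.d. By Jensen's inequality, the output is accurate for both with probability at least $0.65^2>0.42$. In that case
$$\Bigl|\sum_{y\in Z}(X_y-X'_y)\bigl((c_y+1)^p-c_y^p\bigr)\Bigr|\le2C\varepsilon n.\tag{8}$$

A Hamming ball of radius $|Z|/4$ has probability at most $e^{-|Z|/8}$, and $M$ takes $O(n2^s)$ values. So $X$ and $X'$ are within distance $|Z|/4$ with probability $O(n2^se^{-|Z|/8})$. This is $o(1)$ if $s\le cn/f$.

Now fix $X,X'$ at a larger distance. Each nonzero term in (8) has magnitude $1$ with probability at least $1/4$. It has magnitude at least $(f/2)^{p-1}$ with probability at least $\beta/2$.

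We use the Kolmogorov–Rogozin inequality [14]: if each of $N$ independent variables lies in any interval of length $a$ with probability at most $1-\beta'$, then their sum lies in any interval of length $a'\ge a$ with probability $O(a'/(a\sqrt{N\beta'}))$.

Take $a=(f/2)^{p-1}/2$ and $\beta'=\beta/2$, and note that $\beta|Z|=\Theta(K)$. Then (8) has probability
$$O\bigl((1+\varepsilon n/f^{p-1})/\sqrt K\bigr)=O(c_0).$$
For small $c_0$ this is a contradiction. Hence $s=\Omega(n/f)=\Omega(R_3)$, which completes Theorem 1(b). ∎

## 5. Counting needles

Let $K\ge4$, $k\ge1$, $r=\lceil\sqrt K\rceil$ and $\pi=k/n$. Draw a fair bit $V$ and put $J=K+Vr$. Give needles $1,\dots,J$ independent uniform values in $[n]$.

At each step $t\le n$, draw a label $i_t$. It equals each of $1,\dots,J$ with probability $\pi$, and is $0$ otherwise. The symbol $X_t$ is the value of needle $i_t$, or a fresh uniform symbol if $i_t=0$.

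**Theorem 8.** If $K^3k^4\le n/\log^4n$ and $s\le\delta n/k^2$, then a one-pass algorithm guesses $V$ with probability at most $1/2+O(\sqrt\delta)+o(1)$.

**Deduction of Theorem 1(c).** For constant $\varepsilon$ the bound is in [3]. Otherwise take $K=\lfloor c/\varepsilon^2\rfloor$ and $k=(n/K)^{1/p}$. The assumption on $\kappa$ gives
$$K^3k^4=n^{4/p}K^{3-4/p}\le n^{1-\Omega(1)}.$$
The needle values are distinct with probability $1-o(1)$. Given distinct values, the two conditional means of $F_p$ are $\Theta(n)$, and they differ by $(1+o(1))rk^p\ge n/(2\sqrt K)$. By negative association, the variances are $O(n+Kk^{2p-1})=o(r^2k^{2p})$. So for small $c$, an $F_p$ estimator determines $V$ with probability $2/3-o(1)$. Theorem 8 gives $s=\Omega(n/k^2)=\Omega(R_1)$.

**Proof of Theorem 8.** We build a modified process that the algorithm cannot distinguish from the real one, and whose entire history reveals little about $V$.

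**The modified process.** Every needle starts *hidden*. At the start of step $t$, some samples $\Pi_t$ are appended to a public history. The history then determines a distribution $\nu_t$ on $[n]$. Both are defined below.

Call $a$ *heavy* if $\nu_t(a)>16/n$. Let $\eta_t$ be the total mass of the heavy symbols, and let $\nu_t^\circ$ be the restriction of $\nu_t$ to the other symbols.

If needle $i_t$ is hidden, its value is replaced by a fresh sample from $\nu_t$ before it is fed to the algorithm. If that sample is heavy, the needle becomes *exposed* and keeps this value forever.

The history records the symbol $X_t$ and its type, but not its label. The type is *old* for a previously exposed needle, *new* for a needle just exposed, and *anonymous* otherwise. Let $H_t$ be the history before $\Pi_t$ is appended. It determines $M_{t-1}$ and the multiset $E_t$ of exposed values.

We define $\Pi_t$ and $\nu_t$ by induction on $t\le n+1$. Let $P_t^*$ be the law of the process conditioned on needle $1$ being hidden at the start of step $t$. Let $A$ be the current value of needle $1$. Let $B$ consist of $V$ and the multiset of the other hidden values.

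Given $H_t$, draw fresh independent samples $B_1,B_2,\ldots$ from $P_t^*(B\in\cdot\mid H_t)$. Put $w=\lceil K^2k^2\log^2n\rceil$. By the chain rule, there is a fixed $j<w$ such that, under $P_t^*$,
$$I(A;B_{j+1}\mid M_{t-1},E_t,B_1,\dots,B_j)\le(\log n)/w.\tag{9}$$
Set
$$\Pi_t=(B_1,\dots,B_j),\qquad \Sigma_t=(M_{t-1},E_t,\Pi_t),\qquad \nu_t=P_t^*(A\in\cdot\mid\Sigma_t).$$
Conditional laws on null events are chosen arbitrarily. The variable $\Sigma_t$, together with one time index, can be encoded in
$$s'=s+O(wK\log n)\le(\delta+o(1))\,n/k^2$$
bits. Given $V$, the process is symmetric in the needle labels.

**Step 1: the modification changes the law of $(V,M_n)$ by $o(1)$.**

Work under $P_t^*$. Condition on $H_t$, on $V$, and on the labels of the old and new steps. The labels of the anonymous steps are then independent. At an anonymous step $u$ with symbol $a$ and $J_u$ hidden needles, each hidden needle is the label with probability
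$$\frac{\pi\nu_u^\circ(a)}{(1-J\pi)/n+J_u\pi\nu_u^\circ(a)}=k\nu_u^\circ(a)\,(1+O(K\pi)),\qquad\text{where } k\nu_u^\circ(a)\le16\pi.$$
Replace the indicator of label $1$ by an independent Bernoulli variable of mean $k\nu_u^\circ(a)$. This costs $O(K\pi^2)$ in total variation per step.

The value $A$ is the symbol at the last step with label $1$, or the initial value if there is no such step. After the replacement, $A$ is independent of $B$, and its law depends only on $H_t$. So, given $H_t$, the pair $(A,B)$ is within $O(Kk^2/n)$ of the product of its marginals. Hence $(\Sigma_t,A,B)$ is within $O(Kk^2/n)$ of $(\Sigma_t,A,B_{j+1})$.

Let $A'$ be a fresh sample from $\nu_t$. By (9) and Pinsker's inequality, $(\Sigma_t,A,B_{j+1})$ is within $\sqrt{(\log n)/w}$ of $(\Sigma_t,A',B_{j+1})$. The last triple has the same law as $(\Sigma_t,A',B)$. Resampling needle $1$ therefore costs
$$\zeta=O(Kk^2/n)+\sqrt{(\log n)/w}.$$

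A real step is a Markov transition on the triple consisting of $V$, the memory state, and the multiset of all needle values. By symmetry, replacing it with a modified step changes the law of this triple by at most $2K\pi\zeta$. The total over $n$ steps is $2Kk\zeta=o(1)$.

**Step 2: few needles are exposed.**

Let $\varphi$ be the probability that needle $1$ is ever exposed. We show that $\varphi=O(\delta)+o(1)$.

Define the concave function $\operatorname{aff}(\nu)=\sum_a\sqrt{\nu(a)/n}$. Let $\chi_t$ indicate that needle $1$ is hidden at the start of step $t$, and put
$$a_t=\mathbb E[\chi_t\operatorname{aff}(\nu_t)],\qquad e_t=\mathbb E[\chi_t\eta_t].$$
Then $\varphi=\pi\sum_{t\le n}e_t$ and $a_{n+1}\le1-\varphi$.

Fix $v$. By concavity, revealing more information about $A$ can only decrease $a_v$. Reveal the last step $u<v$ with label $1$, together with everything $\mathcal F_u$ that was generated before the label $i_u$. If there is no such step, $A$ is still uniform and its affinity is $1$.

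Otherwise, write $\nu=\nu_u$ and $\eta=\eta_u$. Let $G_a$ be the law of $\Sigma_v$ given $\mathcal F_u$, an anonymous symbol $a$ at step $u$, and no label $1$ strictly between $u$ and $v$. Hidden values are always resampled before use, so $G_a$ is the same whether step $u$ has label $0$ or label $1$.

Put $\bar G=\sum_a\nu^\circ(a)G_a/(1-\eta)$. The expected affinity, counted as zero if needle $1$ is exposed, equals
$$\sqrt{1-\eta}\,\sum_a\sqrt{\nu^\circ(a)/n}\,\bigl(1-\mathsf h^2(G_a,\bar G)\bigr).\tag{10}$$
We claim that this is at least
$$\operatorname{aff}(\nu)-\tfrac34\eta-192\,\mathbb E_{a,b}\,\mathsf h^2(G_a,G_b),\tag{11}$$
where $a,b$ are independent and uniform in $[n]$.

To see this, note that $\operatorname{aff}(\nu)\le\operatorname{aff}(\nu^\circ)+\eta/4$ and $\operatorname{aff}(\nu^\circ)\le\sqrt{1-\eta}$. If $\eta\ge8/9$, then (11) is nonpositive and there is nothing to prove. If $\eta<8/9$, use
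$$\sqrt{1-\eta}\,\operatorname{aff}(\nu^\circ)\ge\operatorname{aff}(\nu^\circ)-\eta/2.$$
By convexity of $\mathsf h^2$ and the bound $\nu^\circ\le16/n$, the Hellinger term in (10) is at most $64(1-\eta)^{-1/2}\,\mathbb E_{a,b}\mathsf h^2(G_a,G_b)$. This proves the claim.

Let $Y$ consist of $\Sigma_v$ and the last step before $v$ with label $1$. Given $\mathcal F_u$, $i_u=0$ and $X_u=a$, the part of the law of $Y$ with no label $1$ in $(u,v)$ is $(1-\pi)^{v-u-1}G_a$. The triangle inequality for $\mathsf h$ and the bound $\Pr[i_u=0\mid\mathcal F_u]\ge1/2$ give
$$\sum_{u<v}(1-\pi)^{v-u-1}\,\mathbb E\,\mathsf h^2(G_a,G_b)\le8\sum_{u<v}I(X_u;Y\mid\mathcal F_u,i_u)\le8s'.$$
Averaging (11) therefore yields $a_v\ge x_v-C\pi s'$, where
$$x_v=(1-\pi)^{v-1}+\sum_{u<v}\pi(1-\pi)^{v-u-1}\bigl(a_u-\tfrac34e_u\bigr).$$
Now $x_1=1$, and
$$x_{v+1}=(1-\pi)x_v+\pi\bigl(a_v-\tfrac34e_v\bigr)\ge x_v-\tfrac34\pi e_v-C\pi^2s'.$$
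Hence
$$1-\varphi\ge a_{n+1}\ge1-\tfrac34\varphi-O(k^2s'/n),$$
and so $\varphi=O(\delta)+o(1)$.

**Step 3: the history reveals little about $V$.**

Given the history, the law of $\Pi_t$ does not depend on $V$. Put $J_t=J-|E_t|$. The next recorded symbol has the following probabilities:

* old $a$: $\pi$ times the multiplicity of $a$ in $E_t$;
* new $a$, for heavy $a$: $J_t\pi\nu_t(a)$;
* anonymous $a$: $(1-J\pi)/n+J_t\pi\nu_t^\circ(a)$.

Stop the history once $|E_t|>K/2$. By Markov's inequality, this happens with probability $O(\varphi)$ under either value of $V$. Before stopping we have $J_t\ge K/2$. So the $\chi^2$-divergence between the two laws of the next record is at most
$$\frac{2r^2\pi\eta_t}{K}+2n^2\left(\frac{16r\pi}n\right)^2=O(\pi\eta_t+K\pi^2).$$

A needle is exposed at step $t$ with conditional probability $J_t\pi\eta_t$. Hence the expected sum of $\pi\eta_t$ up to stopping is at most $(2/K)\,\mathbb E[\,|E_{n+1}|\mid V\,]=O(\varphi)$.

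By the chain rule, the two laws of the stopped history have Kullback–Leibler divergence $O(\varphi+Kk^2/n)$. By Pinsker's inequality and Step 2, the two laws of the full history are within $O(\sqrt\delta)+o(1)$ in total variation. The history determines $M_n$, so Step 1 completes the proof. ∎
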